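\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\touch}{\mathsf{touch}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\mult}{\mathsf{mult}}
\newcommand{\LD}{\mathsf{LD}}
\newcommand{\LSQ}{\mathsf{LSQ}}
\newcommand{\LLT}{\mathrm{LLT}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\sn}{\widehat{\nabla}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lex}{\leq_{\mathrm{lex}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
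\newtheorem{example}[theorem]{Example}

\title{A short proof of the generalized shuffle and square theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the touching generalized shuffle theorem of D'Adderio, Iraci and Vanden Wyngaerd, which expresses $\Delta_{h_m}\nabla E_{n,r}$ as a sum over partially labelled Dyck paths. We do not assume the shuffle theorem, and we use neither the Dyck path algebra nor the elliptic Hall algebra. The main step is one sign-reversing involution, which both proves the Carlsson--Mellit formula for the kernel of $\nabla$ and turns it into a formula for $\nabla E_{n,r}$.

The same argument gives the touching generalized square theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{shuffle conjecture} of \cite{HHLRU} describes $\nabla e_n$ by means of labelled Dyck paths. Carlsson and Mellit \cite{CM18} proved it, in a compositional form, by constructing the Dyck path algebra. Haglund, Remmel and Wilson \cite{HRW} predicted that applying $\Delta_{h_m}$ amounts to allowing $m$ labels equal to zero. This was confirmed by D'Adderio, Iraci and Vanden Wyngaerd \cite{DIV}, whose \emph{touching generalized shuffle theorem} reads
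\[
\Delta_{h_m}\nabla E_{n,r}=\sum_{\substack{P\in\LD(m,n)\\ \touch(P)=r}}q^{\dinv(P)}t^{\area(P)}x^P .
\]
They deduced from it a formula for square paths, which extends a theorem of Sergel \cite{Ser}.

\medskip

The proof in \cite{DIV} imports the case $m=0$ from \cite{CM18}. It then creates the zeros with an identity for $h_j^\perp\nabla e_n[X[s+1]_q]$, which is obtained from three earlier summation formulas. D'Adderio and Romero \cite{DR} derived identities of this kind more quickly from the five-term relation of Garsia and Mellit \cite{GM}, but the case $m=0$ is still needed as an input. More general theorems are now known, and they rest on larger structures. The extended Delta theorem of \cite{BHMPS}, which contains the sum over $r$ of the formula above, uses the elliptic Hall algebra and nonsymmetric Hall--Littlewood polynomials. The proof of the Theta conjecture in \cite{BGLQZ}, to which zeros are added by \cite{IV21}, uses the Dyck path algebra.

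The work closest to ours is a second article of Carlsson and Mellit \cite{CM20}. It gives a formula for $\nabla^k e_n[XY/((1-q)(1-t))]$, proves it both by counting bundles and by checking triangularity in the dominance order, and deduces the shuffle theorem. We take from \cite{CM20} this formula (for $k=1$), the plan of proving it by symmetry and triangularity, and the idea of reaching Dyck paths by a specialization followed by rotations and cancellations.

\medskip

In this note we prove both theorems of \cite{DIV} quoted above, for all $m$, $n$ and $r$. We assume only textbook properties of Macdonald polynomials, together with the symmetry and superization of unicellular LLT polynomials. The simplifications are the following.
\begin{itemize}
\item We show that adding $(t-1)u$ to one alphabet of the kernel affects only its lowest level (Lemma~\ref{lem:key}). The proof changes the sign of a single letter.
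\item We observe that triangularity in the lexicographic order is enough. It follows from that lemma, because a clique that is properly coloured with $k$ colours has at most $k$ vertices. No leading coefficient has to be computed.
\item We obtain from the same lemma a formula for each $\nabla E_{n,r}$, without passing through compositions.
\item We derive the identity that creates the zeros from one commutation relation and the $q$-binomial theorem. The relation is a form of the five-term relation of \cite{GM}, and we check it directly on two operators.
\item We count Dyck paths and square paths together. They are compared by computing a chromatic polynomial in two ways.
\end{itemize}

Sections~\ref{sec:sf} and~\ref{sec:comb} fix the algebraic and the combinatorial notation, and Section~\ref{sec:statements} states the two theorems. In Section~\ref{sec:kernel} we compute the kernel of $\nabla$, and in Section~\ref{sec:touch} we prove the theorems. One computation with operators is postponed to Section~\ref{sec:technical}.

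\section{Symmetric functions: basics}\label{sec:sf}

We use plethystic notation, and we refer to \cite{Mac} and \cite[Chapter~2]{Hag} for background. Let $\Lambda$ be the ring of symmetric functions over $\mathbb{Q}(q,t)$. When we sum series in $t$, we extend the scalars to $\mathbb{Q}(q)((t))$. We write
\[
M\coloneqq(1-q)(1-t),\qquad [n]_q\coloneqq\frac{1-q^n}{1-q},\qquad (z;q)_n\coloneqq\prod_{i=0}^{n-1}(1-zq^i),\qquad \Exp[X]\coloneqq\sum_{n\geq0}h_n[X].
\]
A cell of a partition $\mu$ with co-arm $i$ and co-leg $j$ has \emph{weight} $q^it^j$. Let $B_\mu$ be the sum and $T_\mu$ the product of these weights. The modified Macdonald polynomials $\Ht_\mu$ form a basis of $\Lambda$. With $\leq$ denoting the dominance order, they satisfy (see \cite[Section~2]{HHL})
\begin{equation}\label{eq:triang}
\Ht_\mu[(t-1)X]\in\mathrm{span}\{m_\lambda\mid\lambda\leq\mu\},\qquad
\Ht_\mu[(q-1)X]\in\mathrm{span}\{m_\lambda\mid\lambda\leq\mu'\}.
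\end{equation}
Moreover
\begin{equation}\label{eq:cauchy}
\Ht_\mu[1]=1,\qquad \Ht_\mu[-1]=(-1)^{|\mu|}T_\mu,\qquad
e_n\left[\frac{XY}{M}\right]=\sum_{\mu\vdash n}\frac{\Ht_\mu[X]\Ht_\mu[Y]}{w_\mu},
\end{equation}
for certain nonzero scalars $w_\mu$. The operators $\nabla$ and $\Delta_f$ multiply $\Ht_\mu$ by $T_\mu$ and by $f[B_\mu]$ respectively. We set
\[
\Delta(u)\coloneqq\sum_{m\geq0}(-u)^m\Delta_{e_m},\qquad\text{so that}\qquad \Delta(u)^{-1}=\sum_{m\geq0}u^m\Delta_{h_m}.
\]

The functions $E_{n,r}$ of Garsia and Haglund are defined by
\[
e_n\left[X\frac{1-z}{1-q}\right]=\sum_{r=0}^n\frac{(z;q)_r}{(q;q)_r}E_{n,r}.
\]
We collect their images under $\nabla$ in the series
\begin{equation}\label{eq:Phi}
F_r\coloneqq\frac{1}{(q;q)_r}\sum_{n\geq r}\nabla E_{n,r},\qquad
\Phi(z)\coloneqq\sum_{n\geq0}\nabla e_n\left[X\frac{1-z}{1-q}\right]=\sum_{r\geq0}(z;q)_rF_r.
\end{equation}
The next identity is equivalent to \cite[Theorem~7.6]{DIV}. We give an independent proof in Section~\ref{sec:technical}.

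\begin{proposition}\label{prop:translation}
For $r\geq0$,
\begin{equation}\label{eq:translation}
F_r[X+u]=\sum_{p=0}^r\frac{u^p}{(q;q)_p}\,\Delta(tu)^{-1}F_{r-p}.
\end{equation}
\end{proposition}

\section{Combinatorial definitions}\label{sec:comb}

\begin{definition}
A \emph{square path} of size $L$ goes from $(0,0)$ to $(L,L)$ by unit north and east steps, the last one being east. Its \emph{area word} is $(a_1,\dots,a_L)$, where the $j$-th north step starts on the line $y=x+a_j$. Thus the area words are the integer sequences with
\[
a_1\leq0,\qquad a_{j+1}\leq a_j+1,\qquad a_L\geq0.
\]
The \emph{shift} of the path is $s\coloneqq-\min_ja_j$. The \emph{Dyck paths} are the paths of shift $0$.
\end{definition}

\begin{definition}
An element $P$ of $\LSQ(m,n)$ is a square path of size $m+n$ with labels $w_1,\dots,w_{m+n}\in\mathbb{N}$, exactly $m$ of which are $0$, such that
\begin{itemize}
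\item $w_j<w_{j+1}$ whenever $a_{j+1}=a_j+1$;
\item $w_1\neq0$ if $a_1=0$;
\item the number $\touch(P)\coloneqq\#\{j\mid a_j=-s,\ w_j\neq0\}$ is positive.
\end{itemize}
The elements of shift $0$ form the set $\LD(m,n)$.
\end{definition}

\begin{definition}
An \emph{inversion} of $P$ is a pair $j<k$ with $a_j=a_k$ and $w_j<w_k$, or with $a_j=a_k+1$ and $w_j>w_k$. We set
\[
\dinv(P)\coloneqq\#\{\text{inversions}\}+\#\{j\mid a_j<0,\ w_j\neq0\},\qquad
\area(P)\coloneqq\sum_j(a_j+s),\qquad x^P\coloneqq\prod_{w_j\neq0}x_{w_j}.
\]
\end{definition}

Most of the proof takes place on simpler objects, in which the order of the steps is forgotten.

\begin{definition}
An \emph{alphabet} is a finite set $\cA$ with a total order $\prec$, in which each letter $\alpha$ has a monomial weight $x_\alpha$. A \emph{site} is a pair $c=(i,\alpha)\in\mathbb{N}\times\cA$, and $i$ is its \emph{level}. We order the sites lexicographically, and we write $c^+\coloneqq(i+1,\alpha)$. A \emph{configuration} is a finite multiset of sites $C=\{c_1\leq\dots\leq c_L\}$. If $c_l=(i_l,\alpha_l)$, its weight is
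\[
\wt(C)\coloneqq\frac{\prod_l t^{i_l}x_{\alpha_l}}{\prod_c(q;q)_{\mult(c)}},
\]
where $\mult(c)$ is the multiplicity of $c$ in $C$.
\end{definition}

\begin{definition}
The \emph{graph} of $C$ has vertices $1,\dots,L$, with an edge between $k<l$ when $c_l<c_k^+$. We denote by $d_l$ the number of neighbours of $l$ that are smaller than $l$.
\end{definition}

The vertices on a given level form a clique. If $k<l$ are adjacent, then $\{k,k+1,\dots,l\}$ is a clique. Hence the smaller neighbours of a vertex form a clique, and so do its larger neighbours.

\section{Statements of the theorems}\label{sec:statements}

The following are Theorems~7.1 and~7.8 of \cite{DIV}.

\begin{theorem}[Touching generalized shuffle]\label{thm:shuffle}
For $m\geq0$ and $n\geq r\geq1$,
\[
\Delta_{h_m}\nabla E_{n,r}=\sum_{\substack{P\in\LD(m,n)\\ \touch(P)=r}}q^{\dinv(P)}t^{\area(P)}x^P .
\]
\end{theorem}

\begin{theorem}[Touching generalized square]\label{thm:square}
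For $m\geq0$ and $n\geq r\geq1$,
\[
\frac{[n]_q}{[r]_q}\Delta_{h_m}\nabla E_{n,r}=\sum_{\substack{P\in\LSQ(m,n)\\ \touch(P)=r}}q^{\dinv(P)}t^{\area(P)}x^P .
\]
\end{theorem}

Summing over $r$ gives formulas for $\Delta_{h_m}\nabla e_n$ and $\Delta_{h_m}\nabla\omega(p_n)$, because $e_n=\sum_rE_{n,r}$ and, by \cite{CL}, $\omega(p_n)=\sum_{r\geq1}\frac{[n]_q}{[r]_q}E_{n,r}$.

\section{About the kernel of nabla}\label{sec:kernel}

\subsection{LLT polynomials}

In a \emph{signed alphabet} $\cB$ each letter $\beta$ is positive or negative, and its weight $y_\beta$ is accordingly a monomial or minus a monomial. We often name the letters by their weights and list them in increasing order. We write $\beta\rhd\beta'$ if $\beta\succ\beta'$, or if $\beta=\beta'$ is negative.

For a configuration $C$ with $L$ vertices, an \emph{inversion} of a word $b\in\cB^L$ is an edge $k<l$ with $b_k\rhd b_l$. There is a symmetric function $\LLT_C$ such that, for every signed alphabet $\cB$,
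\begin{equation}\label{eq:LLT}
\LLT_C[Y]=\sum_{b\in\cB^L}q^{\inv(b)}y_{b_1}\cdots y_{b_L},\qquad\text{where }Y=\sum_{\beta\in\cB}y_\beta .
\end{equation}
For positive alphabets this is the symmetry of unicellular LLT polynomials, which has an elementary proof in the appendix of \cite{HHL}. The signed case is the usual superization \cite[Proposition~4.2]{HHL}.

The next lemma is known, see \cite[Section~5]{HHL} and \cite[Section~3]{CM18}.

\begin{lemma}\label{lem:colour}
We have
\[
\LLT_C[(q-1)(v_1+\dots+v_k)]=(q-1)^L\sum_\kappa q^{\inv(\kappa)}v_{\kappa_1}\cdots v_{\kappa_L},
\]
where $\kappa$ runs over the proper colourings of the graph of $C$ with colours $1,\dots,k$.
\end{lemma}

\begin{proof}
Use the alphabet $(qv_1,-v_1,\dots,qv_k,-v_k)$ in \eqref{eq:LLT}, and fix the colours $\kappa\in\{1,\dots,k\}^L$. A monochromatic edge $i<j$ is an inversion exactly when $b_i$ is negative. So the sum over the signs gives $q^{\inv(\kappa)}\prod_iv_{\kappa_i}(q-q^{g_i})$, where $g_i$ counts the larger neighbours of $i$ with colour $\kappa_i$. If $\kappa$ is not proper, take the largest $i$ with $g_i>0$. Its larger neighbours form a clique, so $g_i=1$ and the product vanishes.
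\end{proof}

\subsection{The kernel and a cancellation}

Let $\cA$ be an alphabet and $\cB$ a signed alphabet, whose weights add up to $X$ and $Y$ respectively.

\begin{definition}
A \emph{pattern} is a finite multiset $S$ of pairs $(c,\beta)=(i,\alpha,\beta)$, where $c$ is a site over $\cA$ and $\beta\in\cB$. Let $\inv(S)$ count, with multiplicity, the pairs of elements $(c,\beta),(c',\beta')$ with $c<c'<c^+$ and $\beta\rhd\beta'$. We set
\[
\wt(S)\coloneqq q^{\inv(S)}\prod_{(i,\alpha,\beta)}h_{\mult(i,\alpha,\beta)}\left[\frac{t^ix_\alpha y_\beta}{1-q}\right],
\qquad K[X,Y]\coloneqq\sum_S\wt(S).
\]
\end{definition}

Recall that $h_j[y/(1-q)]=y^j/(q;q)_j$ and $h_j[-y/(1-q)]=(-y)^jq^{\binom j2}/(q;q)_j$ for a monomial $y$. We will use three properties of patterns.

\smallskip
\emph{Grouping.} The patterns whose sites form a given configuration $C$ have total weight $\wt(C)\,\LLT_C[Y]$. More precisely, $\wt(S)$ is the sum of $\wt(C)q^{\inv(b)}y_{b_1}\cdots y_{b_L}$ over the words $b$ with $S=\{(c_l,b_l)\}_l$. Indeed, these words differ only by permuting the letters on the copies of each site, and this affects only the edges between such copies. For each site, these edges contribute a $q$-multinomial coefficient, times $q^{\binom j2}$ for each negative letter used $j$ times.

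\smallskip
\emph{Exchange.} If $\cB$ is positive, then $(i,\alpha,\beta)\mapsto(i,\beta,\alpha)$ preserves weights. Indeed, two elements on the same level are counted by $\inv$ when their two letters are in strictly opposite orders. Two elements on consecutive levels are counted when both letters of the higher one are strictly smaller. These conditions treat $\cA$ and $\cB$ alike.

\smallskip
\emph{Rotation.} Move the last letter $\beta$ of $\cB$ to the front, divide its weight by $t$, and replace each element $(c,\beta)$ by $(c^+,\beta)$. This is a bijection onto the patterns in which $\beta$ does not occur on level $0$. It preserves weights, because $c<c'<c^+$ is equivalent to $c'<c^+<(c')^+$.

\smallskip
By grouping and exchange, $K[X,Y]$ is a series of symmetric functions in $X$ and in $Y$, and $K[X,Y]=K[Y,X]$. The following lemma is the main step of the proof.

\begin{lemma}\label{lem:key}
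The series $K[X,Y+(t-1)u]$ is the total weight of the patterns over the signed alphabet $(-u,\cB)$ in which the letter $-u$ occurs only on level $0$.
\end{lemma}

\begin{proof}
Start from the alphabet $(-u,\cB,tu)$ and rotate. We get the patterns over $(u,-u,\cB)$ in which $u$ does not occur on level $0$. By grouping, we may write their total weight as a sum over configurations and words $b$.

Suppose that some vertex of positive level carries $u$ or $-u$. On the largest such vertex, replace this letter by the other one. An edge $k<l$ with both letters in $\{u,-u\}$ is an inversion exactly when $b_k=-u$, and the modified vertex is never the smaller end of such an edge. The other edges do not distinguish $u$ from $-u$. So this involution changes only the sign of a term, and the terms that it does not cancel are those in the statement.
\end{proof}

\subsection{Identification of the kernel}

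\begin{theorem}[Carlsson--Mellit \cite{CM20}]\label{thm:kernel}
We have $K[X,Y]=\sum_{n\geq0}\nabla e_n[XY/M]$, where $\nabla$ acts on $X$.
\end{theorem}

\begin{proof}
Take $\cB$ positive in Lemma~\ref{lem:key}, and consider a pattern in which $-u$ occurs $p$ times. These $p$ elements lie on level $0$, so any two of them with different sites are counted by $\inv$. Hence, if we replace $-u$ by a positive letter $u$, the weight is divided by $(-1)^pq^{\binom p2}$. By exchange and grouping we get
\begin{equation}\label{eq:oneletter}
K[X,Y+(t-1)u]=\sum_C(-1)^pq^{\binom p2}\wt(C)\,\LLT_C[X].
\end{equation}
Here $C$ runs over the configurations over $(u,\cB)$ in which $u$ occurs only on level $0$, and $p=\mult(0,u)$.

Both sides are symmetric functions of $X$, so we may put $X=(q-1)V$ with $V=v_1+\dots+v_k$. Level $0$ is a clique, so by Lemma~\ref{lem:colour} a configuration contributes only if it has at most $k$ vertices on level $0$. In particular $p\leq k$. If $p=k$, all the other sites have positive level, so none of them is adjacent to $(0,u)$. The graph is then the disjoint union of a $k$-clique and the graph of an arbitrary configuration over $\cB$, raised by one level. Therefore, for some scalar $\gamma_k$,
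\begin{equation}\label{eq:top}
K[(q-1)V,Y+(t-1)u]=\gamma_k\,u^kv_1\cdots v_k\,K[(q-1)V,tY]+(\text{lower powers of }u).
\end{equation}
As $\cB$ is arbitrary, this is an identity of symmetric functions of $Y$.

We claim that $m_\rho[V]m_\lambda[U]$ occurs in $K[(q-1)V,(t-1)U]$ only if $\lambda\lex\rho'$. Apply \eqref{eq:top} with $k=\rho'_1$, $u=u_1$ and $Y=(t-1)(u_2+u_3+\cdots)$. It shows that $\lambda_1\leq\rho'_1$. It also shows that, if $\lambda_1=\rho_1'$, then the term obtained by deleting the first column of $\rho$ and the first row of $\lambda$ occurs too. The claim follows by induction on $|\lambda|=|\rho|$.

Now invert the triangular relations \eqref{eq:triang}. The function $m_\lambda[U]$ is a combination of the $\Ht_\mu[(t-1)U]$ with $\mu\leq\lambda$, and $m_\rho[V]$ is a combination of the $\Ht_\nu[(q-1)V]$ with $\rho'\leq\nu$. The lexicographic order refines dominance, so $\Ht_\nu[X]\Ht_\mu[Y]$ occurs in $K[X,Y]$ only if $\mu\lex\nu$. Since $K[X,Y]=K[Y,X]$, it occurs only if $\mu=\nu$. Thus
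\[
K[X,Y]=\sum_\mu\xi_\mu\Ht_\mu[X]\Ht_\mu[Y]
\]
for some scalars $\xi_\mu$. If $\cB$ is a single positive letter, then $\inv(S)=0$ for all $S$, so
\[
\sum_\mu\xi_\mu\Ht_\mu[X]=K[X,1]=\Exp\left[\frac XM\right]=\sum_\mu\frac{T_\mu}{w_\mu}\Ht_\mu[X].
\]
The last equality is \eqref{eq:cauchy} at $Y=-1$. Hence $\xi_\mu=T_\mu/w_\mu$, and \eqref{eq:cauchy} gives the theorem.
\end{proof}

\begin{corollary}\label{cor:Fr}
For $r\geq0$,
\[
F_r[X]=\sum_C\wt(C)\prod_{l>r}(1-q^{d_l}),
\]
where $C$ runs over the configurations over $\cA$ with exactly $r$ vertices on level $0$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:kernel}, $\Phi(z)=K[X,1-t+(t-1)z]$. Apply Lemma~\ref{lem:key} with $\cB=(1,-t)$ and $u=z$, and then rotate. We get the patterns over $(-1,-z,1)$ in which $-z$ occurs only on level $0$ and $-1$ occurs only on positive levels.

In terms of words, each vertex carries either $1$ or the one negative letter allowed on its level. An edge $k<l$ is an inversion exactly when $b_l$ is negative; here we use that if $b_l=-z$, then $k$ is on level $0$ too. So a configuration $C$ with $r$ vertices on level $0$ contributes
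\[
\wt(C)\prod_{l\leq r}(1-zq^{d_l})\prod_{l>r}(1-q^{d_l}).
\]
For $l\leq r$ we have $d_l=l-1$, so the first product is $(z;q)_r$. Now compare with \eqref{eq:Phi}.
\end{proof}

\section{About the touching theorems}\label{sec:touch}

It is enough to prove the theorems for $X=x_1+\dots+x_N$ and labels at most $N$, with $N$ arbitrary. We order the labels backwards, using the alphabet
\[
\cA_0\coloneqq\{N\prec\dots\prec1\prec0\}
\]
with weights $x_N,\dots,x_1,x_0$. For a configuration $C$ over $\cA_0$, let $n_i=n_i(C)$ be the number of vertices on level $i$ with a nonzero letter.

The \emph{word} of a path $P$ of shift $s$ is the sequence of sites $\sigma_j\coloneqq(a_j+s,w_j)$, and the \emph{configuration} $C$ of $P$ is the multiset of these sites. It determines $\area(P)$ and $x^P$, and $\touch(P)=n_0(C)$.

\subsection{Paths with a given configuration}

We count paths by the insertion method of \cite{HL}, which was applied to square paths in \cite{Ser,DIV} and to repeated labels in \cite{IV20}.

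\begin{lemma}\label{lem:paths}
Let $C$ be a configuration over $\cA_0$ with $n_0\geq1$, and let $s\geq0$. The sum of $q^{\dinv(P)}$ over the paths with configuration $C$ and shift $s$ is
\[
q^{n_0+\dots+n_{s-1}}(1-q^{n_s})\,\frac{\prod_{l\geq2}(1-q^{d_l})}{\prod_c(q;q)_{\mult(c)}}.
\]
\end{lemma}

\begin{proof}
Call a site \emph{low} if its level is less than $s$, \emph{central} if it has level $s$ and a nonzero letter, and \emph{high} otherwise. If $c$ is low and $c'$ is high, then $c^+\leq(s,0)\leq c'$. Call a word $\sigma$ of sites \emph{valid} if $\sigma_{j+1}<\sigma_j^+$ for all $j$, its first entry is not high, and its last entry is not low.

By the definitions in Section~\ref{sec:comb}, the words of our paths are exactly the valid rearrangements of $C$. The inversions are the pairs $j<k$ with $\sigma_k<\sigma_j<\sigma_k^+$, and the remaining part of $\dinv$ is $n_0+\dots+n_{s-1}$. A high entry cannot directly follow a low one, so there are no paths if $n_s=0$. Assume then that $n_s\geq1$.

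We build the valid words by placing first the central sites, then the high sites in increasing order, and then the low sites in decreasing order. List the vertices in this order, and let $\delta_l$ be the number of neighbours of $l$ that are listed before $l$.

The central sites can be arranged freely. They contribute the $q$-multinomial coefficient
\[
(q;q)_{n_s}\Big/\prod_{c\text{ central}}(q;q)_{\mult(c)}.
\]

Next let $c$ be a high site, larger than all the entries present, and suppose that $d$ of these entries $c'$ satisfy $c<(c')^+$. Inserting copies of $c$ gives a valid word exactly when each block of copies directly follows one of these $d$ entries. Conversely, deleting the copies of $c$ from a valid word leaves a valid word: the entry $c'$ before a block is not low, and the entry after it, if any, is less than $c<(c')^+$. A copy placed after the $j$-th of the $d$ entries, counted from the right, creates $j-1$ inversions. So $c$ contributes the factor
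\[
h_{\mult(c)}\big[[d]_q\big]=\frac{(q^d;q)_{\mult(c)}}{(q;q)_{\mult(c)}}=\frac{\prod_{l:\,c_l=c}(1-q^{\delta_l})}{(q;q)_{\mult(c)}}.
\]
Symmetrically, the blocks of copies of a low site $c$ go directly before the entries $c'<c^+$, and the same formula holds.

The central vertices have $\delta_l=0,1,\dots,n_s-1$. So the product of all the numerators is $(1-q^{n_s})\prod_l(1-q^{\delta_l})$, where the first vertex of the list is omitted.

Finally, the neighbours that precede a given vertex form a clique, both in our list and in the natural order. Colouring the vertices one at a time, we find that the chromatic polynomial of the graph is
\[
\prod_l(x-\delta_l)=\prod_l(x-d_l).
\]
So the $\delta_l$ are a rearrangement of the $d_l$. Omitting the first vertex removes one zero from each of the two multisets, and the lemma follows.
\end{proof}

\begin{example}
The graph of $C=\{(0,1),(0,0),(1,2)\}$ is a triangle, and $n_0=n_1=1$. For $s=0$ the lemma gives $1+q$. The two paths are $a=(0,0,1)$, $w=(1,0,2)$ and $a=(0,1,0)$, $w=(1,2,0)$. For $s=1$ it gives $q+q^2$. The two paths have $a=(-1,-1,0)$, with $w=(1,0,2)$ and $w=(0,1,2)$.
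\end{example}

\subsection{Proof of the generalized shuffle theorem}

For $r\geq0$ set
\[
G_r(x_0)\coloneqq\sum_{C:\,n_0(C)=r}\wt(C)\prod_{l>r}(1-q^{d_l}),
\]
where $C$ is a configuration over $\cA_0$. In such a configuration $d_l=l-1$ for $l\leq r$. So for $r\geq1$ the case $s=0$ of Lemma~\ref{lem:paths} gives
\begin{equation}\label{eq:Gpaths}
(q;q)_r\,G_r(x_0)=\sum_{m,n}x_0^m\sum_{\substack{P\in\LD(m,n)\\ \touch(P)=r}}q^{\dinv(P)}t^{\area(P)}x^P.
\end{equation}

We now create the zeros by the pushing move of \cite{DIV}, which on configurations is just a renaming of sites. Apply Corollary~\ref{cor:Fr} to the alphabet $\{u\prec N\prec\dots\prec1\}$. In a configuration with $r$ vertices on level $0$, delete the $p$ copies of $(0,u)$. They have no neighbours of positive level, so the factors $1-q^{d_l}$ with $l>r$ do not change. Then rename each site $(i+1,u)$ as $(i,0)$. This renaming preserves the order of the sites, commutes with $c\mapsto c^+$, and preserves weights if $x_0=tu$. The result is an arbitrary configuration over $\cA_0$ with $n_0=r-p$. Therefore
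\[
F_r[X+u]=\sum_{p=0}^r\frac{u^p}{(q;q)_p}\,G_{r-p}(tu).
\]
Comparing with \eqref{eq:translation}, we get by induction on $r$ that $G_r(tu)=\Delta(tu)^{-1}F_r$, that is
\[
(q;q)_r\,G_r(x_0)=\sum_{m\geq0}\sum_{n\geq r}x_0^m\,\Delta_{h_m}\nabla E_{n,r}.
\]
Together with \eqref{eq:Gpaths}, this proves Theorem~\ref{thm:shuffle}.\qed

\subsection{Proof of the generalized square theorem}

Fix a configuration with $n$ nonzero letters and $n_0=r$. In Lemma~\ref{lem:paths}, the factor that depends on $s$ equals $1-q^r$ for $s=0$, and its sum over all $s$ telescopes:
\[
\sum_{s\geq0}q^{n_0+\dots+n_{s-1}}(1-q^{n_s})=1-q^n.
\]
So the square paths with this configuration contribute $[n]_q/[r]_q$ times as much as the Dyck paths. Theorem~\ref{thm:square} now follows from Theorem~\ref{thm:shuffle}.\qed

\section{Technical proofs}\label{sec:technical}

It remains to prove Proposition~\ref{prop:translation}.

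\subsection{Symmetric functions: tools}

The operators $D_k$ are defined by
\[
\sum_{k\in\mathbb{Z}}y^kD_kf=f[X+M/y]\,\Exp[-yX].
\]
We need three classical facts, see \cite{BGHT}, \cite[Chapter~2]{Hag} and \cite[Section~VI.6]{Mac}.
\begin{itemize}
\item We have $D_0\Ht_\mu=(1-MB_\mu)\Ht_\mu$.
\item (Pieri rule.) The product $e_1\Ht_\mu$ is a combination, with nonzero coefficients, of the $\Ht_\lambda$ such that $\lambda$ is $\mu$ with one cell added. Dually, $e_1^\perp$ removes one cell.
\item The function $f_n\coloneqq h_n[X/(1-q)]$ equals $\Ht_{(n)}/(q;q)_n$.
\end{itemize}

Let $\sn$ act as $(-1)^n\nabla$ in degree $n$. We write $e_1$ also for multiplication by $e_1$, and we define operators on $\Lambda[[u,v]]$ by
\[
\tau f\coloneqq f[X+u],\qquad \cP_vf\coloneqq\Exp[vX/M]\,f,\qquad A\coloneqq\sn^{-1}\tau\sn.
\]
The definition of $D_k$ gives at once
\begin{equation}\label{eq:Dk}
[D_k,e_1]=MD_{k+1},\qquad \tau D_k\tau^{-1}=D_k-uD_{k-1},\qquad \cP_vD_k\cP_v^{-1}=D_k-vD_{k+1}.
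\end{equation}
In particular $D_1=[D_0,e_1]/M$ and $D_{-1}=[D_0,e_1^\perp]$. Adding a cell of weight $\chi$ subtracts $M\chi$ from the eigenvalue of $D_0$, and it multiplies the eigenvalues of $\sn$ and $\Delta(z)$ by $-\chi$ and $1-z\chi$. So, comparing matrix entries in the Macdonald basis, we get from the Pieri rule
\begin{align}
\sn e_1\sn^{-1}&=D_1, & \Delta(z)e_1\Delta(z)^{-1}&=e_1+zD_1,\label{eq:up}\\
-M\sn^{-1}e_1^\perp\sn&=D_{-1}, & \Delta(z)^{-1}D_{-1}\Delta(z)&=D_{-1}+zQ,\label{eq:down}
\end{align}
where $Q\coloneqq\sn^{-1}D_{-1}\sn$. Since $\tau$ commutes with $e_1^\perp$, these identities and \eqref{eq:Dk} imply
\begin{equation}\label{eq:A}
Ae_1A^{-1}=e_1-uD_0,\qquad AD_{-1}A^{-1}=D_{-1},\qquad AD_0A^{-1}=D_0-uQ.
\end{equation}

The following lemma is a form of the five-term relation of \cite{GM}; compare also \cite[Theorem~2.1]{DR}.

\begin{lemma}\label{lem:five}
We have $\cP_vA=\Exp[uv/M]\,\Delta(uv)A\cP_v$.
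\end{lemma}

\begin{proof}
By \eqref{eq:Dk}--\eqref{eq:A}, conjugation by $\cP_vA$ and conjugation by $\Delta(uv)A\cP_v$ both send
\[
e_1\mapsto e_1-uD_0+uvD_1,\qquad D_{-1}\mapsto D_{-1}-vD_0.
\]
For example, conjugating successively by $\cP_v$, $A$ and $\Delta(uv)$ gives
\[
D_{-1}\mapsto D_{-1}-vD_0\mapsto D_{-1}+uvQ-vD_0\mapsto D_{-1}-vD_0.
\]
So $Z\coloneqq(\cP_vA)^{-1}\Delta(uv)A\cP_v$ commutes with $e_1$ and $D_{-1}$, hence with $D_0=[D_{-1},e_1]/M$. The eigenvalues of $D_0$ are distinct, so $Z$ is diagonal in the Macdonald basis. As $Z$ commutes with $e_1$, the Pieri rule shows that it is a scalar.

To find this scalar, apply both operators to $1$ and set $X=0$. For $\cP_vA$ we get $1$. By \eqref{eq:cauchy} we have $(Af)[0]=(\sn f)[u]=f[-u]$ for all $f$, so for $\Delta(uv)A\cP_v$ we get $\Exp[-uv/M]$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:translation}}

Lemma~\ref{lem:five}, used for $v$ and for $tv$, gives two expressions for $A$. Equating them, we get
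\[
\Delta(tuv)A\,\cP_{tv}\cP_v^{-1}=\Exp\left[\frac{uv}{1-q}\right]\cP_{tv}\cP_v^{-1}\,\Delta(uv)A.
\]
On each side the coefficient of $v^j$ raises the total degree in $X$ and $u$ by exactly $j$. So we may set $v=1$ and act on formal series in $X$ and $u$. If $R$ denotes multiplication by $\Exp[-X/(1-q)]$, the result is
\begin{equation}\label{eq:R}
\Delta(tu)AR=R\,\frac{\Delta(u)A}{(u;q)_\infty}.
\end{equation}

We apply this to $\Exp[zX/(1-q)]=\sum_nz^nf_n$. We have
\[
\sn f_n=(-1)^nq^{\binom n2}f_n,\qquad \Delta(u)f_n=(u;q)_nf_n,\qquad \tau f_n=\sum_{p=0}^n\frac{u^p}{(q;q)_p}f_{n-p},
\]
and therefore
\begin{align*}
\frac{\Delta(u)A}{(u;q)_\infty}\,\Exp\left[\frac{zX}{1-q}\right]
&=\sum_{n\geq0}\frac{z^nf_n}{(uq^n;q)_\infty}\sum_{p\geq0}\frac{q^{\binom p2}(-uzq^n)^p}{(q;q)_p}\\
\text{(by Euler's identity)}\quad&=\sum_{n\geq0}z^nf_n\frac{(uzq^n;q)_\infty}{(uq^n;q)_\infty}\\
\text{(by the $q$-binomial theorem)}\quad&=\sum_{p\geq0}u^p\frac{(z;q)_p}{(q;q)_p}\,\Exp\left[\frac{zq^pX}{1-q}\right].
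\end{align*}
Now apply $\sn R$ to both sides. Using \eqref{eq:R}, together with $\sn A=\tau\sn$ and $\sn R\,\Exp[zX/(1-q)]=\Phi(z)$, we obtain
\[
\Delta(tu)\,\tau\,\Phi(z)=\sum_{p\geq0}u^p\frac{(z;q)_p}{(q;q)_p}\,\Phi(zq^p)=\sum_{p,j\geq0}(z;q)_{p+j}\,\frac{u^p}{(q;q)_p}\,F_j.
\]
In each total degree both sides are polynomials in $z$. Comparing the coefficients of $(z;q)_r$ gives \eqref{eq:translation}.\qed

\end{document}
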